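\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=cyan]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\lec}{\lesssim}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the $\alpha$-number characterization of $L^p$]{A short proof of the $\alpha$-number characterization of $L^{p}$ spaces on uniformly rectifiable sets}
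\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azzam and D\k{a}browski proved that, if $\sigma$ is uniformly rectifiable and $1<p<\infty$, then every $f\in L^p(\sigma)$ satisfies
\[
\|f\|_{L^{p}(\sigma)}\sim \bigg\|\bigg(\int_{0}^{\infty} \big(\alpha_{f\sigma}(x,r)+|f|_{x,r}\alpha_{\sigma}(x,r)\big)^2\,\frac{dr}{r}\bigg)^{1/2}\bigg\|_{L^{p}(\sigma)}.
\]
We give a short proof, based on comparing $f\sigma$ with constant multiples of $\sigma$. It treats all $p$ at once, and it dispenses with the David--Christ cubes, the good-lambda argument and the David--Journ\'e--Semmes theory used in the original.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rectifiable measure looks flat at small scales around almost every point. Uniform rectifiability, introduced by David and Semmes \cite{DS91}, is a quantitative form of this property. Fix integers $1\le d\le n$, and let $\sigma$ be a Radon measure on $\R^n$ whose support $\Sigma$ has positive diameter. One calls $\sigma$ \emph{Ahlfors $d$-regular} if, for some constant $A$,
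\[
A^{-1}r^d\le\sigma(B(x,r))\le Ar^d\qquad\text{whenever } x\in\Sigma,\ 0<r<\diam\Sigma .
\]
It is \emph{uniformly rectifiable} (UR) if, in addition, a fixed proportion of the mass of each such ball lies in a Lipschitz image of a $d$-dimensional ball of radius $r$, with a uniform bound on the Lipschitz constants.

Tolsa's $\alpha$-numbers record the distance from a measure to the \emph{flat measures} $c\Hd_L$. Here $c\in\R$, and $\Hd_L$ is Hausdorff measure on an affine $d$-plane $L$. For an open ball $B=B(x,r)$, let $\Lip_1(B)$ consist of the $1$-Lipschitz functions on $\R^n$ that vanish outside $B$. For a real, locally finite measure $\mu$ put
\[
F_B(\mu)=\sup_{\varphi\in\Lip_1(B)}\Big|\int\varphi\,d\mu\Big|,\qquad
\alpha_\mu(B)=\alpha_\mu(x,r)=\frac1{r^{d+1}}\inf_{c,L}F_B(\mu-c\Hd_L).
\]
Tolsa characterized UR measures by a Carleson condition on these numbers. We need one direction of his result, in its usual continuous form.

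\begin{theorem}[{\cite[Theorem 1.2]{Tol09}}]\label{t:tolsa}
If $\sigma$ is UR, there is a constant $C_0$ such that every ball $B$ centered on $\Sigma$ with radius $r_B<\diam\Sigma$ satisfies
\[
\int_0^{r_B}\int_B\alpha_\sigma(y,r)^2\,d\sigma(y)\,\frac{dr}{r}\le C_0\,\sigma(B).
\]
\end{theorem}

Azzam and D\k{a}browski extended this estimate to the measures $f\sigma$ with $f\in L^p(\sigma)$ real-valued, and showed that the resulting square function recovers the norm of $f$. This note gives a simpler proof of their theorem. We write $|f|_B=|f|_{x,r}$ for the $\sigma$-average of $|f|$ over $B=B(x,r)$.

\begin{maintheorem}[\cite{AD23}]
If $\sigma$ is UR and $1<p<\infty$, then for all $f\in L^p(\sigma)$
\[
\|f\|_{L^{p}(\sigma)}\sim \bigg\|\bigg(\int_{0}^{\infty} \big(\alpha_{f\sigma}(x,r)+|f|_{x,r}\alpha_{\sigma}(x,r)\big)^2\,\frac{dr}{r}\bigg)^{1/2}\bigg\|_{L^{p}(\sigma)}.
\]
The constants depend only on $n,d,p,A$ and $C_0$. The support of $\sigma$ may be bounded or unbounded.
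\end{maintheorem}

\subsection*{Comparison with the original proof}
Our argument is built around the distance from $f\sigma$ to the multiples of $\sigma$ itself:
\begin{equation}\label{e:gamma}
\gamma_f(B)=\gamma_f(x,r)=\frac1{r^{d+1}}\inf_{a\in\R}F_B\big((f-a)\sigma\big).
\end{equation}
There are three main simplifications.

First, in \cite{AD23} the square function is bounded on $L^2$, and the bound is carried over to $L^p$ by a good-lambda inequality. That step needs a Calder\'on--Zygmund decomposition and adjacent systems of David--Christ cubes with thin boundaries. We bound $\gamma_f$ pointwise by martingale differences on ordinary dyadic cubes of $\R^n$, which handles every $p$ directly.

Second, the reverse inequality in \cite{AD23} rests on the Littlewood--Paley theory of David, Journ\'e and Semmes \cite{DJS85}. We replace that theory by a telescoping sum, which bounds $\int fg\,d\sigma$ in terms of the products $\gamma_f\gamma_g$.

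Third, both proofs must compare a plane approximating $f\sigma$ with one approximating $\sigma$. In \cite{AD23} this involves a covering argument, a partition of unity and the construction of an isometry between the planes. We test against two distance functions and use an orthogonal projection.

Besides Theorem \ref{t:tolsa} and basic measure theory, we quote only the Hardy--Littlewood maximal theorem and the classical martingale inequalities of Burkholder and Stein (Theorem \ref{t:mart}). The last two, which \cite{AD23} does not use, hold on every probability space and involve no geometry. No result of \cite{AD23} is assumed. We do not address the question raised there of whether the term $|f|_{x,r}\alpha_\sigma(x,r)$ can be dropped.

\subsection*{Related work}
We keep two ideas from \cite{AD23}. One is to test martingale differences from adjacent grids against a Lipschitz function; see \cite[Section 3]{AD23}, which builds on \cite[Section 4]{Tol09}. The other is to pass from $f\sigma$ to $\sigma$ through two flat measures. In particular, the opening reductions and the splitting \eqref{e:split} in Section \ref{s:planes} follow \cite[Section 5.2]{AD23}.

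Coefficients like $\gamma_f$ are well known. By duality, $\gamma_f$ amounts to testing $f$ against Lipschitz bumps of $\sigma$-mean zero. Its square function is therefore a version of Wilson's intrinsic square function \cite{Wil07}, which Zorin-Kranich \cite{ZK16} studied on spaces of homogeneous type. In $L^2$ the same bumps form the Riesz systems of Nazarov, Tolsa and Volberg \cite{NTV14} and of Jaye and Nazarov \cite{JN13}. Orponen \cite{Orp19} used related numbers to compare two measures on the line. Accordingly, we claim no novelty for the statements of Lemmas \ref{l:G}, \ref{l:carleson} and \ref{l:lower}, but we prove them in full. Telescoping products of approximate identities, and deriving lower square function bounds from upper ones by duality, are also standard devices.

\subsection*{Organization of the article}
Section \ref{s:prelim} fixes notation and recalls the martingale inequalities. With $Jf$ denoting the square function in the Main Theorem, Section \ref{s:upper} proves $\|Jf\|_p\lec\|f\|_p$ and Section \ref{s:lower} proves $\|f\|_p\lec\|Jf\|_p$.

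\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Throughout, $\sigma$ is Ahlfors $d$-regular, $1<p<\infty$, $p'=p/(p-1)$, and $f\in L^p(\sigma)$. We abbreviate $\|\cdot\|_{L^p(\sigma)}$ to $\|\cdot\|_p$. Constants in $\lec$ and $\sim$ depend on $n,d,p,A$, and also on $C_0$ in statements that assume $\sigma$ is UR. The ball $\lambda B$ has the center of $B$ and radius $\lambda r_B$.

Put $\ell=\diam\Sigma$. All our statements are invariant under translating and dilating $\R^n$, with $\sigma$ rescaled as a $d$-dimensional measure. So we may assume that $\ell=1$ or $\ell=\infty$. Regularity gives
\[
\sigma(B(x,r))\sim\min(r,\ell)^d\qquad(x\in\Sigma,\ r>0).
\]
Thus $\sigma$ is doubling, and $\sigma(E)\lec(\diam E)^d$ for all Borel sets $E$. Let $Mf(x)$ be the supremum of $|f|_B$ over balls $B\ni x$ centered on $\Sigma$. The maximal theorem states that $\|Mf\|_p\lec\|f\|_p$.

\subsection{Adjacent dyadic grids}
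For $t\in\{0,\frac13\}^n$ and $k\in\Z$ consider the partition of $\R^n$ given by
\[
\D^t_k=\big\{2^{-k}\big([0,1)^n+j+(-1)^kt\big):j\in\Z^n\big\}.
\]
Then $\D^t_{k+1}$ refines $\D^t_k$. Moreover, every ball of radius $2^{-k-3}$ lies in a cube of $\D^t_k$ for some $t$. This is the familiar one-third trick: in each coordinate the two possible sets of endpoints are $2^{-k}/3$ apart, so an interval of length $2^{-k}/4$ avoids one of them.

Let $E^t_kf$ be the function equal, on each $Q\in\D^t_k$ with $\sigma(Q)>0$, to the $\sigma$-average of $f$ over $Q$. Put $\Delta^t_k=E^t_{k+1}-E^t_k$.

\begin{theorem}[{Burkholder \cite{Bur66}; Stein \cite[Chapter IV]{Ste70}}]\label{t:mart}
Let $E_k$ be the conditional expectations of an increasing sequence of $\sigma$-algebras on a probability space, and let $1<p<\infty$. Then for all $f,g_k\in L^p$
\begin{align*}
\Big\|\Big(\sum_k|E_{k+1}f-E_kf|^2\Big)^{1/2}\Big\|_{L^p}&\le C_p\|f\|_{L^p},\\
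\Big\|\Big(\sum_k|E_kg_k|^2\Big)^{1/2}\Big\|_{L^p}&\le C_p\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_{L^p}.
\end{align*}
\end{theorem}

Both inequalities hold in $L^p(\sigma)$ for $(E^t_k)_{k\in\Z}$. Indeed, apply them with $k\ge-N$ on each cube of $\D^t_{-N}$ of positive measure, sum the $p$-th powers, and let $N\to\infty$.

\subsection{\texorpdfstring{$\alpha$-numbers and $\gamma$-numbers}{alpha-numbers and gamma-numbers}}
The functional $F_B$ is a seminorm, and it increases with $B$. Functions in $\Lip_1(B)$ are bounded by $r_B$, and $\dist(\cdot,\R^n\setminus B)$ is one of them. Hence, for $B$ centered on $\Sigma$,
\begin{equation}\label{e:trivial}
F_B(\mu)\le r_B|\mu|(B),\qquad F_B(\sigma)\sim r_B\,\sigma(B).
\end{equation}
Since $F_B(\sigma)>0$, the infimum in \eqref{e:gamma} is attained. The $\alpha$- and $\gamma$-numbers are Borel in $(x,r)$, being infima of continuous functions.

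Set $\theta_f(B)=\theta_f(x,r)=\alpha_{f\sigma}(B)+|f|_B\,\alpha_\sigma(B)$. If $h(B)$ is any of $\alpha_\sigma(B)$, $|f|_B$, $\gamma_f(B)$, $\theta_f(B)$, then for balls centered on $\Sigma$
\begin{equation}\label{e:mono}
h(B)\lec h(B')\qquad\text{whenever } B\subset B' \text{ and } r_{B'}\le2r_B.
\end{equation}
For $x\in\Sigma$ define
\[
Jf(x)^2=\int_0^\infty\theta_f(x,r)^2\,\frac{dr}r,\qquad
Gf(x)^2=\int_0^\infty\gamma_f(x,r)^2\,\frac{dr}r\sim\sum_{k\in\Z}\gamma_f(x,2^k)^2,
\]
where the last comparison follows from \eqref{e:mono}. The Main Theorem asserts that $\|Jf\|_p\sim\|f\|_p$, so it is the combination of Propositions \ref{p:upper} and \ref{p:lower} below.

\section{\texorpdfstring{$\|Jf\|_p\lec\|f\|_p$ for $1<p<\infty$}{The upper bound}}\label{s:upper}

\begin{prop}\label{p:upper}
If $\sigma$ is UR, then $\|Jf\|_p\lec\|f\|_p$.
\end{prop}

We deduce this from two lemmas. The second is the only place where uniform rectifiability is used.

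\begin{lemma}\label{l:G}
We have $\|Gf\|_p\lec\|f\|_p$.
\end{lemma}

\begin{lemma}\label{l:carleson}
Let $\Pi f(x)^2=\int_0^\infty|f|_{x,r}^2\,\alpha_\sigma(x,r)^2\,\frac{dr}r$. If $\sigma$ is UR, then $\|\Pi f\|_p\lec\|f\|_p$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Let $B$ be centered on $\Sigma$ and let $a$ attain the infimum in \eqref{e:gamma}. Then $F_B((f-a)\sigma)\le F_B(f\sigma)$, so $|a|F_B(\sigma)\le2F_B(f\sigma)$, and \eqref{e:trivial} gives $|a|\lec|f|_B$. For every flat measure $\nu$ the measure $a\nu$ is flat, and
\[
F_B(f\sigma-a\nu)\le F_B((f-a)\sigma)+|a|F_B(\sigma-\nu).
\]
Thus $\alpha_{f\sigma}(B)\lec\gamma_f(B)+|f|_B\,\alpha_\sigma(B)$. Hence $Jf\lec Gf+\Pi f$, and the lemmas finish the proof.
\end{proof}

\subsection{\texorpdfstring{Estimating $Gf$}{Estimating Gf}}

\begin{proof}[Proof of Lemma \ref{l:G}]
Let $x\in\Sigma$, $k\in\Z$ and $B=B(x,2^{-k-3})$. Choose $t$ and $Q\in\D^t_k$ with $B\subset Q$, and let $a$ be the average of $f$ over $Q$. By martingale convergence, $f-a=\sum_{j\ge k}\Delta^t_jf$ in $L^1(\sigma|_Q)$. The function $\Delta_j^tf$ has integral zero on each cube of $\D^t_j$. So for $\varphi\in\Lip_1(B)$
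\[
\Big|\int\varphi\,(f-a)\,d\sigma\Big|
=\Big|\sum_{j\ge k}\int_Q(\varphi-E^t_j\varphi)\,\Delta^t_jf\,d\sigma\Big|
\lec\sum_{j\ge k}2^{-j}\int_Q|\Delta^t_jf|\,d\sigma .
\]
The last integral equals $\sigma(Q)\,E^t_k|\Delta^t_jf|(x)$, and $\sigma(Q)\lec2^{-kd}$. Therefore
\[
\gamma_f(x,2^{-k-3})\lec\sum_t\sum_{m\ge0}2^{-m}\,E^t_k|\Delta^t_{k+m}f|(x).
\]
Minkowski's inequality and the two parts of Theorem \ref{t:mart} now give
\begin{align*}
\|Gf\|_p&\lec\sum_t\sum_{m\ge0}2^{-m}\Big\|\Big(\sum_k\big(E^t_k|\Delta^t_{k+m}f|\big)^2\Big)^{1/2}\Big\|_p\\
&\lec\sum_t\Big\|\Big(\sum_k|\Delta^t_{k}f|^2\Big)^{1/2}\Big\|_p\lec\|f\|_p.\qedhere
\end{align*}
\end{proof}

\subsection{\texorpdfstring{Estimating $\Pi f$}{Estimating the Carleson term}}

\begin{proof}[Proof of Lemma \ref{l:carleson}]
The measure $d\tau=\alpha_\sigma(y,r)^2\,d\sigma(y)\,\frac{dr}r$ satisfies $\tau(B\times(0,r_B])\lec\sigma(B)$ for all balls centered on $\Sigma$. For $r_B<\ell$ this is Theorem \ref{t:tolsa}. For $r_B\ge\ell=1$ it holds because $\tau$ has total mass $\lec1$: cover $\Sigma$ by boundedly many balls of radius $\frac12$, and use $\alpha_\sigma(y,r)\le\sigma(\Sigma)r^{-d}$ for $r>\frac12$.

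We first recall Carleson's classical argument, which shows that for $g\in L^{p'}(\sigma)$
\begin{equation}\label{e:carleson}
\int|f|_{y,r}\,|g|_{y,r}\,d\tau(y,r)\lec\int Mf\,Mg\,d\sigma.
\end{equation}
Fix $\lambda,R>0$, and let $W$ be the set of $(y,r)\in\Sigma\times(0,R)$ with $|f|_{y,r}|g|_{y,r}>\lambda$. For $(y,r)\in W$ we have $Mf\,Mg>\lambda$ on $B(y,r)$. The $5r$-covering lemma selects from these balls a disjoint family $\{B_i\}$ with $W\subset\bigcup_i5B_i\times(0,5r_{B_i}]$. Thus
\[
\tau(W)\lec\sum_i\sigma(B_i)\le\sigma(\{Mf\,Mg>\lambda\}).
\]
Letting $R\to\infty$ and integrating in $\lambda$ gives \eqref{e:carleson}.

Now observe that
\[
(\Pi f)^2\le Mf\cdot U,\qquad\text{where}\quad U(x)=\int_0^\infty|f|_{x,r}\,\alpha_\sigma(x,r)^2\,\frac{dr}r .
\]
By \eqref{e:mono} and doubling,
\[
|f|_{x,r/2}\,\alpha_\sigma(x,r/2)^2\lec\int_{B(x,r/2)}\frac{|f|_{y,r}\,\alpha_\sigma(y,r)^2}{\sigma(B(y,r))}\,d\sigma(y).
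\]
Multiply by $|g(x)|$ and integrate against $d\sigma(x)\frac{dr}{r}$. Fubini's theorem and \eqref{e:carleson} yield
\[
\int U|g|\,d\sigma\lec\int|f|_{y,r}\,|g|_{y,r}\,d\tau(y,r)\lec\|f\|_p\|g\|_{p'}.
\]
So $\|U\|_p\lec\|f\|_p$, and $\|\Pi f\|_p^2\le\|Mf\|_p\|U\|_p\lec\|f\|_p^2$.
\end{proof}

\section{\texorpdfstring{$\|f\|_p\lec\|Jf\|_p$ for $1<p<\infty$}{The lower bound}}\label{s:lower}

The remaining inequality needs only Ahlfors regularity.

\begin{prop}\label{p:lower}
We have $\|f\|_p\lec\|Jf\|_p$.
\end{prop}

Let $f_\Sigma$ be the average of $f$ over $\Sigma$ if $\ell=1$, and let $f_\Sigma=0$ if $\ell=\infty$. We use three lemmas, the last of which matters only for bounded supports.

\begin{lemma}\label{l:lower}
We have $\|f-f_\Sigma\|_p\lec\|Gf\|_p$.
\end{lemma}

\begin{lemma}\label{l:planes}
If $x\in\Sigma$ and $0<r<\ell$, then $\gamma_f(x,r)\lec\theta_f(x,5r)$.
\end{lemma}

\begin{lemma}\label{l:large}
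If $x\in\Sigma$ and $r\ge\ell=1$, then $\alpha_\sigma(x,5r)\gtrsim r^{-d}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:lower}]
By Lemma \ref{l:lower}, it is enough to show that $Gf+|f_\Sigma|\lec Jf$ on $\Sigma$. If $\ell=\infty$, this follows from Lemma \ref{l:planes}. If $\ell=1$, that lemma covers $r<1$, while for $r\ge1$ we get from \eqref{e:trivial} and Lemma \ref{l:large} that
\[
\gamma_f(x,r)+r^{-d}|f_\Sigma|\lec r^{-d}\int|f|\,d\sigma\lec|f|_{x,5r}\,\alpha_\sigma(x,5r)\le\theta_f(x,5r).
\]
It remains to square and integrate against $dr/r$.
\end{proof}

\subsection{A telescoping sum}

\begin{proof}[Proof of Lemma \ref{l:lower}]
Fix $\eta\in C_c^\infty(B(0,2))$ with $0\le\eta\le1$ and $\eta=1$ on $\overline{B(0,1)}$, and put $\eta_r=r^{-d}\eta(\cdot/r)$. In this proof $r$ ranges over the numbers $2^k\le\ell$, $k\in\Z$. Define on $\R^n$
\[
w_r=\frac1{\max(\eta_r*\sigma,\,A^{-1})},\qquad S_rf=w_r\cdot\big(\eta_r*(f\sigma)\big).
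\]
Then $0<w_r\le A$ and $\Lip(w_r)\lec1/r$. On $\Sigma$ we have $\eta_r*\sigma\ge A^{-1}$, so there $S_rf$ is a weighted average of $f$:
\[
S_r1(x)=1,\qquad|S_rf(x)|\lec|f|_{x,2r}\le Mf(x)\qquad(x\in\Sigma).
\]

Let $g$ be continuous with compact support, and put
\[
P_r=(f-S_rf)(g-S_rg).
\]
On $\Sigma$ these functions are dominated by a multiple of $(|f|+Mf)(|g|+Mg)\in L^1(\sigma)$, and $P_r\to0$ pointwise as $r\to0$. If $\ell=\infty$, then $P_r\to fg$ as $r\to\infty$, because $|f|_{x,2r}\lec r^{-d/p}\|f\|_p$ and likewise for $g$. If $\ell=1$, then $P_1=(f-f_\Sigma)(g-g_\Sigma)$ on $\Sigma$. In both cases dominated convergence gives
\begin{equation}\label{e:telescope}
\int(f-f_\Sigma)\,g\,d\sigma=\sum_r\int(P_r-P_{r/2})\,d\sigma .
\end{equation}

To localize, let $\psi_{x,r}(y)=w_r(y)\eta_r(y-x)$, so that $\int\psi_{x,r}(y)\,d\sigma(x)=1$ for $y\in\Sigma$. We claim that for $x\in\Sigma$
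\begin{equation}\label{e:local}
\Big|\int\psi_{x,r}\,(P_r-P_{r/2})\,d\sigma\Big|\lec\gamma_f(x,4r)\,\gamma_g(x,4r).
\end{equation}
Rescale so that $r=1$, and write $B=B(x,4)$, $\psi=\psi_{x,1}$. Subtracting constants from $f$ and $g$ changes neither side of \eqref{e:local}. So we may assume, for this local estimate, that
\begin{equation}\label{e:small}
F_B(f\sigma)\lec\gamma_f(B),\qquad F_B(g\sigma)\lec\gamma_g(B).
\end{equation}
Let $s\in\{\frac12,1\}$ and $y\in B(x,2)$. The function $\eta_s(y-\cdot)$ and its first derivatives are bounded multiples of elements of $\Lip_1(B)$. By \eqref{e:small}, $\eta_s*(f\sigma)$ and its gradient have size $\lec\gamma_f(B)$ on $B(x,2)$. Consequently
\begin{equation}\label{e:smooth}
\sup_{B(x,2)}|S_sf|+\Lip\big(S_sf|_{B(x,2)}\big)\lec\gamma_f(B),
\end{equation}
and the same holds for $g$.

The product $fg$ cancels in $P_1-P_{1/2}$. So the integral in \eqref{e:local} is a signed sum of the terms
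\[
\int(\psi\,S_sf)\,g\,d\sigma,\qquad\int(\psi\,S_sg)\,f\,d\sigma,\qquad\int\psi\,S_sf\,S_sg\,d\sigma\qquad(s=\tfrac12,1).
\]
Here $\psi$ is supported in $B(x,2)$, and $\sup|\psi|+\Lip(\psi)\lec1$. By \eqref{e:smooth}, $\psi\,S_sf$ has Lipschitz constant $\lec\gamma_f(B)$, so \eqref{e:small} bounds the first term by a multiple of $\gamma_f(B)\gamma_g(B)$. The second term is symmetric to the first, and the third is bounded directly by \eqref{e:smooth}. This proves \eqref{e:local}.

Integrate \eqref{e:local} in $x$ and insert the result in \eqref{e:telescope}. By the Cauchy--Schwarz and H\"older inequalities, and Lemma \ref{l:G} with exponent $p'$,
\[
\Big|\int(f-f_\Sigma)\,g\,d\sigma\Big|\lec\int\sum_r\gamma_f(x,4r)\gamma_g(x,4r)\,d\sigma(x)\lec\int Gf\,Gg\,d\sigma\lec\|Gf\|_p\|g\|_{p'}.
\]
Such functions $g$ are dense in $L^{p'}(\sigma)$, so the lemma follows.
\end{proof}

\subsection{\texorpdfstring{Comparing the planes of $f\sigma$ and $\sigma$}{Comparing the planes}}\label{s:planes}

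\begin{proof}[Proof of Lemma \ref{l:planes}]
Translate and rescale so that $B=B(x,r)=B(0,1)$. Then $0\in\Sigma$ and $\diam\Sigma>1$. Take any two flat measures $c\Hd_L$ and $c'\Hd_{L'}$, and put
\[
\ve=F_{5B}(f\sigma-c\Hd_L),\qquad\ve'=F_{5B}(\sigma-c'\Hd_{L'}),\qquad m=|f|_{5B}.
\]
It suffices to prove $\gamma_f(B)\lec\ve+m\ve'$, since we can then take the infimum over both flat measures.

We always have $\gamma_f(B)\le F_B(f\sigma)\lec m$. This settles the case $\ve'\ge\frac12F_B(\sigma)$, because $F_B(\sigma)\sim1$. It also settles the case $L\cap B=\varnothing$, where $F_B(f\sigma)\le\ve$. So assume that $\ve'<\frac12F_B(\sigma)$ and that $L$ meets $B$. Then $F_B(c'\Hd_{L'})\ge\frac12F_B(\sigma)$, so $L'$ meets $B$ and $|c'|\gtrsim1$. Also $|c|\lec F_{5B}(c\Hd_L)\lec\ve+m$. As $\ve'\lec1$, it is now enough to show that
\begin{equation}\label{e:goal}
\gamma_f(B)\lec\ve+|c|\ve'.
\end{equation}
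We measure the distance between the planes by
\[
D=\int_{L\cap2B}\delta\,d\Hd,\qquad\text{where}\quad\delta(y)=\dist(y,L').
\]

\smallskip
\emph{Step 1: $|c|D\lec\ve+|c|\ve'$.}
Let $\chi(y)=\min(1,(5-|y|)_+)$. The nonnegative functions $\chi\dist(\cdot,\Sigma)$ and $\chi\delta$ are bounded multiples of elements of $\Lip_1(5B)$. The first vanishes on $\Sigma$ and the second on $L'$. Using them as test functions for $\ve$ and $\ve'$ respectively, we get
\begin{equation}\label{e:test}
|c|\int_{L\cap2B}\dist(y,\Sigma)\,d\Hd(y)\lec\ve,\qquad\int_{4B}\delta\,d\sigma\lec\ve'.
\end{equation}
Next, every $y\in2B$ satisfies
\begin{equation}\label{e:pointwise}
\delta(y)\lec\dist(y,\Sigma)+\int_{\{z\in4B\,:\,|y-z|<\delta(z)\}}\delta(z)^{1-d}\,d\sigma(z).
\end{equation}
This is clear if $\dist(y,\Sigma)\ge\delta(y)/4$. Otherwise $B(y,\delta(y)/2)$ contains a ball of radius $\delta(y)/4$ centered on $\Sigma$. Since $\delta(y)<3$, it follows that $B(y,\delta(y)/2)$ has $\sigma$-measure $\gtrsim\delta(y)^d$ and lies in $4B$. Each of its points $z$ satisfies $|y-z|<\delta(y)/2<\delta(z)<2\delta(y)$, and \eqref{e:pointwise} follows.

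Integrate \eqref{e:pointwise} over $L\cap2B$. Fubini's theorem and the bound $\Hd(L\cap B(z,\delta(z)))\lec\delta(z)^d$ give
\[
D\lec\int_{L\cap2B}\dist(y,\Sigma)\,d\Hd(y)+\int_{4B}\delta\,d\sigma .
\]
Together with \eqref{e:test}, this completes Step 1.

\smallskip
\emph{Step 2: $F_B(\Hd_L-b\Hd_{L'})\lec D$ for some $b\in[0,2^d]$.}
Let $\pi$ be the orthogonal projection onto $L'$. The map $y\mapsto y-\pi(y)$ is affine, its length is $\delta(y)$, and $L\cap2B$ contains a $d$-dimensional unit ball centered in $B$. All norms on the space of affine maps $\R^d\to\R^n$ are equivalent, so for some $C_1=C_1(n,d)$
\begin{equation}\label{e:affine}
|y-\pi(y)|\le C_1D\,(1+|y|)\qquad(y\in L).
\end{equation}
If $C_1D>\frac12$, take $b=0$. Otherwise $|\pi(y)|\ge(|y|-1)/2$ on $L$. Letting $y\to\infty$ along lines in $L$, we see that $\pi|_L$ shrinks distances by a factor of at most $2$. Hence it is an affine bijection onto $L'$, and it pushes $\Hd_L$ forward to $b\Hd_{L'}$ for some $b\in[1,2^d]$. The same lower bound on $|\pi(y)|$ shows that, for $\varphi\in\Lip_1(B)$, both $\varphi$ and $\varphi\circ\pi$ vanish on $L\setminus3B$. So by \eqref{e:affine}
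\[
\Big|\int\varphi\,d(\Hd_L-b\Hd_{L'})\Big|=\Big|\int_{L}(\varphi-\varphi\circ\pi)\,d\Hd\Big|\le\int_{L\cap3B}|y-\pi(y)|\,d\Hd(y)\lec D .
\]
This completes Step 2.

\smallskip
Finally, put $a=bc/c'$, so that $|a|\lec|c|$. Then
\begin{equation}\label{e:split}
(f-a)\sigma=(f\sigma-c\Hd_L)+c\,(\Hd_L-b\Hd_{L'})+a\,(c'\Hd_{L'}-\sigma).
\end{equation}
Applying $F_B$ and the two steps, we obtain $\gamma_f(B)\lec\ve+|c|D+|c|\ve'\lec\ve+|c|\ve'$, which is \eqref{e:goal}.
\end{proof}

\subsection{Large scales}

\begin{proof}[Proof of Lemma \ref{l:large}]
Assume $x=0$ and let $B=B(0,5r)$. The functions
\[
\varphi(y)=(2r-|y|)_+,\qquad\psi(y)=\big(r-\big||y|-3r\big|\big)_+
\]
belong to $\Lip_1(B)$, and on $\Sigma$ we have $\varphi\ge r$ and $\psi=0$. Every $d$-plane $L$ satisfies $\int\varphi\,d\Hd_L\lec\int\psi\,d\Hd_L$. Indeed, the left side is $\lec r^{d+1}$, and if it is nonzero then $L$ contains a point $z$ with $|z|=3r$, while $\psi\ge r/2$ on $B(z,r/2)$. Hence for every flat measure $\nu$
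\[
\Big|\int\varphi\,d\nu\Big|\lec\Big|\int\psi\,d\nu\Big|=\Big|\int\psi\,d(\sigma-\nu)\Big|\le F_B(\sigma-\nu).
\]
It follows that $r\sigma(\Sigma)\le\int\varphi\,d\sigma\lec F_B(\sigma-\nu)$. Since $\sigma(\Sigma)\sim1$, dividing by $(5r)^{d+1}$ and taking the infimum over $\nu$ proves the lemma.
\end{proof}

This completes the proof of Proposition \ref{p:lower}, and with it that of the Main Theorem.

\begin{thebibliography}{NTV14}

\bibitem[AD23]{AD23}
J.~Azzam and D.~D\k{a}browski.
\newblock An $\alpha$-number characterization of $L^p$ spaces on uniformly rectifiable sets.
\newblock {\em Publ. Mat.}, 67(2):819--850, 2023. arXiv:2009.10111.

\bibitem[Bur66]{Bur66}
D.~L. Burkholder.
\newblock Martingale transforms.
\newblock {\em Ann. Math. Statist.}, 37:1494--1504, 1966.

\bibitem[DJS85]{DJS85}
G.~David, J.-L. Journ\'e, and S.~Semmes.
\newblock Op\'erateurs de Calder\'on-Zygmund, fonctions para-accr\'etives et interpolation.
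\newblock {\em Rev. Mat. Iberoam.}, 1(4):1--56, 1985.

\bibitem[DS91]{DS91}
G.~David and S.~Semmes.
\newblock Singular integrals and rectifiable sets in $\R^n$: Au-del\`a des graphes lipschitziens.
\newblock {\em Ast\'erisque}, 193, 1991.

\bibitem[JN13]{JN13}
B.~Jaye and F.~Nazarov.
\newblock Reflectionless measures and the Mattila--Melnikov--Verdera uniform rectifiability theorem.
\newblock arXiv:1307.1156, 2013.

\bibitem[NTV14]{NTV14}
F.~Nazarov, X.~Tolsa, and A.~Volberg.
\newblock On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1.
\newblock {\em Acta Math.}, 213(2):237--321, 2014. arXiv:1212.5229.

\bibitem[Orp19]{Orp19}
T.~Orponen.
\newblock Absolute continuity and $\alpha$-numbers on the real line.
\newblock {\em Anal. PDE}, 12(4):969--996, 2019. arXiv:1703.02935.

\bibitem[Ste70]{Ste70}
E.~M. Stein.
\newblock {\em Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, volume~63 of {\em Ann. of Math. Stud.}
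\newblock Princeton Univ. Press, 1970.

\bibitem[Tol09]{Tol09}
X.~Tolsa.
\newblock Uniform rectifiability, Calder\'on-Zygmund operators with odd kernel, and quasiorthogonality.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 98(2):393--426, 2009. arXiv:0805.1053.

\bibitem[Wil07]{Wil07}
M.~Wilson.
\newblock The intrinsic square function.
\newblock {\em Rev. Mat. Iberoam.}, 23(3):771--791, 2007.

\bibitem[ZK16]{ZK16}
P.~Zorin-Kranich.
\newblock Intrinsic square functions with arbitrary aperture.
\newblock arXiv:1605.02936, 2016.

\end{thebibliography}
\end{document}
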